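\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rad}{rad}

\title[Parallel Bismut torsion]{Parallel Bismut torsion: local classification and the splitting of all SKT and CYT metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify locally, in every dimension, the Hermitian manifolds with parallel Bismut torsion. We deduce that if a compact complex manifold admits one such metric, then every SKT and CYT metric on it is covered by the product of a Ricci-flat K\"ahler manifold and a Samelson space. Brienza, Fino and Grantcharov proved this when the two metrics coincide.
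\end{abstract}
\maketitle

\section{Introduction}

All manifolds are connected. The Bismut connection $\nabla$ of a Hermitian manifold $(M,J,g)$ is the Hermitian connection whose torsion $T$ defines a $3$-form $H=g(T(\cdot,\cdot),\cdot)$. The metric is \emph{SKT} if $dH=0$, \emph{CYT} if the Ricci form $\rho$ of $\nabla$ vanishes, and \emph{BTP} if $\nabla H=0$. A \emph{Samelson space} is a simply connected Lie group with a bi-invariant metric and a compatible left-invariant complex structure.

\subsection*{Known results}
Brienza, Fino and Grantcharov \cite{BFG} proved that if a metric on a compact manifold is SKT, CYT and BTP, then the universal cover is the product of a Ricci-flat K\"ahler manifold and a Samelson space. Barbaro, Pediconi and Tardini \cite{BPT} classified the simply connected manifolds that are SKT and BTP, and refined this splitting theorem. Moroianu and Schwahn \cite{MS} extended the classification to closed parallel skew torsion on Riemannian manifolds.

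The BTP hypothesis cannot simply be dropped: Apostolov, Lahdili and Lee \cite{ALL} found compact SKT and CYT threefolds that do not split (see also \cite{PR}). On certain Bismut flat and homogeneous complex manifolds, all SKT and CYT metrics are known to be Bismut flat \cite{GJS,Ba}.

For BTP metrics that are not SKT, there are classification results in complex dimension three \cite{ZZ}, for holonomy in $Sp(k)U(1)$ \cite{Al}, and in several homogeneous settings \cite{PZ,BP}. Barbaro and Pediconi \cite{BP} also prove a reduction theorem when the curvature is parallel.

\subsection*{New results}
We replace the hypothesis $\nabla H=0$ of \cite{BFG} by a hypothesis on the complex manifold alone.

\begin{main}\label{A}
Let $(M,J)$ be a compact complex manifold that admits a BTP metric $g_0$. Let $g$ be any SKT and CYT metric on $(M,J)$. Then the universal cover of $(M,J,g)$ is holomorphically isometric to the product of a Ricci-flat K\"ahler manifold and a Samelson space.
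\end{main}

The metric $g_0$ need not be SKT or CYT, and it is unrelated to $g$. The case $g_0=g$ is the theorem of \cite{BFG}. The products in the conclusion are BTP, so the hypothesis is also necessary. In particular, the non-split threefolds of \cite{ALL} carry no BTP metric at all. Section~\ref{sharp} shows that the SKT and CYT conditions cannot in turn be placed on different metrics.

The proof rests on a local classification of all BTP metrics. Its statement needs three constructions.

\emph{Blocks.} Let $U$ be a compact simple Lie group with an invariant inner product $b$ on $\f u$. Let $L\subseteq U$ be the centralizer of a (possibly trivial) torus, and let $\f l_\C\oplus\f u_+$ be a parabolic subalgebra. Let $\f k$ be a (possibly zero) semisimple ideal of $\f l$, and let $K^\C$ be the adjoint group of $\f k_\C$. The action of $L$ on $\f k$ gives a homomorphism $L\to K^\C$. Put
\[
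X(U,L,\f k)=(U\times K^\C)/L .
\]
Give the real Lie algebra of $U\times K^\C$ the invariant form $B=b\oplus(-2\operatorname{Re}b)$. Its complexification is $\f u_\C\oplus\f k_\C\oplus\f k_\C$, with $B=b\oplus(-b)\oplus(-b)$ and conjugation $(x;y,z)\mapsto(\bar x;\bar z,\bar y)$. The subspace
\[
\f n=\f u_+\oplus\{(x;x,0):x\in\f k_\C\}
\]
is an isotropic subalgebra normalized by $L$. Moreover $\f n\oplus\bar{\f n}=\f l_\C^\perp$, and $B(v,\bar v)>0$ for $0\ne v\in\f n$. So $X(U,L,\f k)$ is a naturally reductive Hermitian manifold with $T^{1,0}=\f n$. Its canonical connection is its Bismut connection, so it is BTP. We call it a \emph{block}. Blocks with $\f k=0$ are flag manifolds with normal metrics, and blocks with $\f k=\f u$ are complex simple Lie groups.

\emph{Twistor spaces.} The twistor space of a quaternionic K\"ahler manifold of positive scalar curvature is BTP for its integrable complex structure and the metric of its nearly K\"ahler structure \cite{Al}. In real dimension four, quaternionic K\"ahler means self-dual Einstein. ``Twistor space'' will always mean this Hermitian manifold.

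\emph{Twists.} Let $N$ be BTP. Let $F_1,\dots,F_{2m}$, $m\ge0$, be closed, Bismut-parallel, real $(1,1)$-forms on $N$ that commute as endomorphisms. Write locally $F_a=d\alpha_a$, and on $N\times\R^{2m}$ put $\eta_a=dt_a+\alpha_a$ and $g=g_N+\sum\eta_a^2$. Let $J$ be $J_N$ on $\bigcap\ker\eta_a$ and standard on $\R^{2m}$. We call this a \emph{twist} of $N$.

\begin{main}\label{B}
A Hermitian manifold is BTP if and only if it is locally holomorphically isometric to a twist of a product $N$ of K\"ahler manifolds, twistor spaces and blocks. The twist is CYT if and only if $\rho_N=\sum_a(\Lambda F_a)F_a$, where $\Lambda$ is the trace with respect to the fundamental form.
\end{main}

This is a local statement. It assumes neither the SKT condition nor completeness, homogeneity or parallel curvature. On the way to Theorem~\ref{A} we also prove the following.

\begin{main}\label{C}
If a compact complex manifold admits a BTP metric and an SKT metric, then a finite cover admits a metric that is both BTP and SKT.
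\end{main}

\section{Preliminaries}

We write $R(X,Y,Z,W)=g(R(X,Y)Z,W)$ and $\rho=\frac12\sum R(\cdot,\cdot,Je_i,e_i)$. We identify $2$-forms with skew endomorphisms by $F(X,Y)=g(FX,Y)$. A Hermitian connection with skew torsion has $H^{3,0}=0$ exactly when $J$ is integrable.

For BTP metrics we use the following standard facts (see \cite{Al,CMS}). The curvature satisfies
\begin{equation}\label{bianchi}
\begin{gathered}
R(X,Y,Z,W)=R(Z,W,X,Y),\\
\f S\, R(X,Y,Z,W)=\f S\, g(T(X,Y),T(Z,W))=\tfrac12dH(X,Y,Z,W),
\end{gathered}
\end{equation}
where $\f S$ is the cyclic sum over $X,Y,Z$. A parallel form $\alpha$ satisfies
\begin{equation}\label{d}
d\alpha=\textstyle\sum_i\iota_{e_i}H\wedge\iota_{e_i}\alpha .
\end{equation}
In particular a parallel $2$-form is closed exactly when it annihilates $H$ as an endomorphism. Finally, suppose that $TM$ is an orthogonal sum of parallel subbundles and that $H$ is a sum of $3$-forms on the summands. Then the summands are Levi-Civita parallel. If they are $J$-invariant, $M$ is locally a Hermitian product.

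The next lemma is a version of the reductions in \cite{CMS,BP}.

\begin{lemma}\label{twist}
A twist of a BTP manifold $N$ is BTP, and
\begin{equation}\label{tw}
H=H_N+\sum\eta_a\wedge F_a,\qquad R=R_N+\sum F_a\otimes F_a,\qquad \rho=\rho_N-\sum(\Lambda F_a)F_a .
\end{equation}
Conversely, let $M$ be BTP and let $\xi_1,\dots,\xi_{2m}$ be parallel orthonormal vector fields with $J$-invariant span. Suppose that the forms $F_a=\iota_{\xi_a}H$ have type $(1,1)$ and that $\iota_{\xi_b}F_a=0$. Then $M$ is locally a twist, by the $F_a$, of a BTP manifold.
\end{lemma}

\begin{proof}
On the twist let $\xi_a=\partial_{t_a}$. Declare the $\xi_a$ parallel, and use $\nabla^N+\sum\eta_a\otimes F_a$ on the horizontal bundle. This connection is Hermitian and has the stated torsion, so it is the Bismut connection. So far we have used only that $N$ is Hermitian and that the $F_a$ are closed $(1,1)$-forms. The $F_a$ are parallel, commute, and annihilate $H_N$. This gives $\nabla H=0$ and the other two formulas.

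For the converse, let $\eta_a$ be dual to $\xi_a$. Then $d\eta_a=F_a$ by \eqref{d}, and $\mathcal L_{\xi_a}=\nabla_{\xi_a}-F_a$ on tensors. So the $\xi_a$ are commuting holomorphic Killing fields. On the local quotient $N$, horizontal differentiation defines a Hermitian connection with parallel skew torsion. The $F_a$ descend to closed parallel forms, and $[F_a,F_b]=-\mathcal L_{\xi_a}F_b=0$.
\end{proof}

\section{The torsion of a BTP metric}

Let $M$ be BTP and $V=T_xM$. Let $S$ be the identity component of the stabilizer of $H$ in the unitary group $\mathrm U(V)$. Let $\f s$ be its Lie algebra and $\f z=V^S$ its space of fixed vectors.

\begin{proposition}\label{alg}
There is an orthogonal decomposition $V=\f z\oplus\bigoplus_\lambda W_\lambda\oplus\bigoplus_jV_j$ into complex subspaces, where $\lambda$ runs over a finite subset of $\f z$, with the following properties.
\begin{enumerate}
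\item $H=\sum H_j+\sum\eta_a\wedge F_a$. Here $0\neq H_j\in\Lambda^3V_j^*$, the $\eta_a$ are an orthonormal basis of $\f z^*$, and the $F_a$ are $(1,1)$-forms on $\f z^\perp$.
\item $(V_j,H_j)$ is the tangent space and torsion of a block $X_j=X(U_j,L_j,\f k_j)$.
\item $\f s=\bigoplus\operatorname{Lie}\mathrm U(W_\lambda)\oplus\bigoplus\f l_j$, where $\f l_j$ acts only on $V_j$, by the isotropy representation.
\item The $F_a$ lie in the centre of $\f s$, and $F_a=\eta_a(\lambda)J$ on $W_\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 0: a Lie algebra.} As in \cite{CS}, we isolate the invariant part of the curvature. Average $R_x\in\operatorname{Sym}^2\f s$ over $S$ to get $R_0$. It still satisfies \eqref{bianchi}. Since its values annihilate $H$, pair symmetry gives $\f S\,R_0(T(X,Y),Z)=0$. Let $\f h\subseteq\f s$ be the image of $R_0$. These identities say that Nomizu's bracket on $\f g=\f h\oplus V$,
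\[
[A,A']=AA'-A'A,\qquad[A,X]=AX,\qquad[X,Y]=-R_0(X,Y)-T(X,Y),
\]
satisfies the Jacobi identity. Define $B$ by $B|_V=g$, $\f h\perp V$ and $B(R_0(X,Y),A)=-g(AX,Y)$. This form is symmetric, invariant and nondegenerate, and $H(X,Y,Z)=-B([X,Y],Z)$.

The algebra $\f h$ preserves a positive definite inner product on $\f g$. It contains no nonzero ideal of $\f g$, because it acts faithfully on $V$. The space $\f n=V^{1,0}$ is an isotropic subalgebra. It is an ideal of $\f q=\f h_\C\oplus\f n=\f n^\perp$, and
\[
\f n\cap\f g=0,\qquad\f q+\bar{\f q}=\f q+\f g=\f g_\C .
\]

\textbf{Step 1: a consequence of $B|_V>0$.} Write $\f g=\f u\oplus\f b\oplus\f g'$ as an orthogonal sum of ideals. Here $\f u$ is the sum of the simple ideals on which $B$ is positive definite, $\f b$ is the sum of the other simple ideals, and $\f g'$ has no simple ideal.

Let $\f i$ be a maximal isotropic ideal of $\f g'$, and let $\f j$ be its orthogonal in $\f g'$ (compare \cite{MR}). Invariance of $B$ gives $[\f i,\f j]=0$. By maximality every $\f g'$-submodule of $\f j/\f i$ is nondegenerate, so $\f j/\f i$ is a direct sum of minimal submodules. Each of these is an abelian or a semisimple Lie algebra. The preimage of a semisimple one would be a central extension, and its derived algebra would be a semisimple ideal of $\f g'$. Hence $[\f j,\f j]\subseteq\f i$.

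Choose a Cartan decomposition of $\f b$ whose compact part $\f b_0$ contains the projection of $\f h$. We claim that
\begin{equation}\label{onto}
\f h\longrightarrow\f b_0\oplus\f g'/\f j\quad\text{is surjective.}
\end{equation}
First we find a negative definite subspace $\Pi\subseteq\f b$ of dimension $\dim\f b_0$, one simple ideal at a time. On a compact ideal of $\f b$, $B$ is negative definite. On a complex simple ideal, $B$ has split signature. On a noncompact absolutely simple ideal, $B$ is a multiple of the Killing form. The noncompact Cartan summand is orthogonal to $\f h$, so it lies in $V$, and therefore $B$ is negative on the compact summand.

Now $B\le0$ on $\Pi\oplus\f i$, so this space meets $V=\f h^\perp$ trivially and injects into $\f h^*$. Its pairing with $\f h$ factors through the map \eqref{onto}. That map therefore has rank at least $\dim\Pi+\dim\f i=\dim(\f b_0\oplus\f g'/\f j)$. This proves \eqref{onto}. In particular $\f g'/\f j$ is a compact Lie algebra.

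\textbf{Step 2: root spaces.} Let $\f q'$ be the projection of $\f q$ to $\f u_\C$, and let $\f p$ be its normalizer. We use the argument of Tits \cite{Ti}. Since $\f q'+\f u=\f u_\C$, the orbit of $\f q'$ in the Grassmannian under the compact group is open and closed in its orbit under the complex group. So the latter orbit is compact and $\f p$ is parabolic. Write $\f p=\f l_\C\oplus\f u_+$ with $\f l=\f p\cap\f u$. The complex Lie algebra $\f p/\f q'$ is a quotient of the compact algebra $\f l$, hence abelian. Thus $[\f l,\f l]_\C\subseteq\f q'$. Also $\f u_+\perp\f q$, so $\f u_+\subseteq\f n$.

Let $\f a$ be a noncompact simple ideal of $\f b$, and put $\f a_0=\f a\cap\f b_0$. By \eqref{onto}, the projection of $\f q$ to $\f a_\C$ contains $\f a_{0\C}$. Together with its conjugate it spans $\f a_\C$. The $\f a_0$-module $\f a_\C/\f a_{0\C}$ is irreducible unless $\f a$ is of Hermitian type, in which case it has two inequivalent summands $\f a_\pm$. So the projection is either $\f a_\C$ or, after naming the summands, $\f a_{0\C}\oplus\f a_+$. In the second case we call $\f a$ \emph{special}. Then $\f a_+\perp\f q$, so $\f a_+\subseteq\f n$.

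Let $\f g_1\supseteq\f h$ be obtained from $\f g$ by replacing $\f u$ by $\f l$ and each special $\f a$ by $\f a_0$. Put $\f n_1=\f n\cap\f g_{1\C}$ and $\f q_1=\f h_\C\oplus\f n_1$. Then
\[
\f n=\f u_+\oplus\bigoplus_{\text{special}}\f a_+\oplus\f n_1,\qquad\f g_1=[\f l,\f l]\oplus\f b_1\oplus\f g_2 .
\]
Here $\f b_1\subseteq\f b$ is semisimple, and $\f g_2$ is the sum of $\f g'$ and the centres of $\f l$ and of the special $\f a_0$.

Call the simple ideals of $[\f l,\f l]$ \emph{positive factors}, and those of $\f b_1$ and of $\f g'/\f j$ \emph{negative factors}. We regard them as quotients of $\f g_1$. We have shown:
\begin{itemize}
\item[(a)] $\f q_1$ maps onto the complexified sum of the positive factors, and onto each complexified negative factor;
\item[(b)] $\f h$ maps onto a maximal compact subalgebra of the sum of the negative factors.
\end{itemize}

\textbf{Step 3: the semisimple part of $\f n_1$.} Choose an $\f h$-invariant Levi subalgebra of $\f n_1$ \cite{Mo}, and let $\f e$ run over its simple ideals. For $A\in\f h$ let $A_{\f e}\in\f e$ be the element such that $A-A_{\f e}$ commutes with $\f e$. Both $A\mapsto A_{\f e}$ and $A\mapsto A-A_{\f e}$ are homomorphisms.

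Let $\pi$ be one of the projections in (a). Since $\f n_1$ and $\rad\f n_1$ are ideals of $\f q_1$, we have $\pi(\rad\f n_1)=0$, and $\pi(\f e)$ is zero or a simple ideal. Say that $\f e$ \emph{meets} a factor $\f f$ if $\pi_{\f f}(\f e)\neq0$. In that case
\begin{equation}\label{comp}
\pi_{\f f}(A_{\f e})\text{ is the component of }\pi_{\f f}(A)\text{ in the ideal }\pi_{\f f}(\f e)\subseteq\f f_\C .
\end{equation}
If $\f f$ is absolutely simple, this component is the real element $\pi_{\f f}(A)$. If $\f f$ is complex, $\pi_{\f f}(\f e)$ is one of the two halves of $\f f_\C$. In both cases $A_{\f e}=0$ if and only if $\pi_{\f f}(A)=0$. By (b), $\f e$ meets at most one negative factor. By (a), it meets at most one positive factor.

\emph{Each $\f e$ meets a complex factor.} If $\f e$ met no negative factor, it would be the complexification of a positive factor, which is not isotropic. Suppose that $\f e$ meets an absolutely simple negative factor $\f f$. We produce a nonzero real $A_{\f e}$, contradicting $\f n\cap\f g=0$.

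By \eqref{comp}, the components of $A_{\f e}$ outside $\f g_{2\C}$ are real. If $\f f\subseteq\f b_1$, then $\f e$ projects into the radical of $\f g_{2\C}$, hence trivially, and any $A$ with $\pi_{\f f}(A)\ne0$ will do. If $\f f\subseteq\f g'/\f j$, use (b) to choose a simple ideal $\f h_1$ of $\f h$ that maps onto $\f f$ and trivially to the other negative factors. The $\f g_{2\C}$-component of $A-A_{\f e}$ defines a homomorphism from $\f h_1$ to the radical of $\f g_{2\C}$, so it vanishes. Thus $A_{\f e}$ is real and nonzero for $0\ne A\in\f h_1$. This proves the assertion.

So $\f e$ meets a complex factor $\f c$. Being isotropic, it is not contained in $\f c_\C$, so it also meets exactly one positive factor $\f k$. If a second ideal $\f e'$ met $\f c$, it would map onto the other half of $\f c_\C$. By \eqref{comp}, $A_{\f e}+A_{\f e'}$ would then be real, and nonzero for some $A$, which is impossible. Different ideals $\f e$ commute, so they also meet different positive factors.

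Thus $\f e$ is the graph of an isomorphism from $\f k_\C$ to one half of $\f c_\C$. It identifies $\f c$ with the real Lie algebra underlying $\f k_\C$, so that $\f e=\{(x;x,0)\}$. Since $\f e$ is isotropic, $B|_{\f c}=-2\operatorname{Re}b$, where $b$ is the complexification of $B|_{\f k}$.

Suppose that a factor $\f f$ is met by no $\f e$. Then $\pi_{\f f}(\f n_1)=0$, so the orthogonal of $\ker\pi_{\f f}$ in $\f g_1$ lies in $\f h$. If $\f f$ is a simple ideal of $\f b$ or of $\f g'/\f j$, this orthogonal is a nonzero ideal of $\f g$, which is excluded. Consequently $\f g'/\f j$ is abelian, and every simple ideal of $\f b$ is either special, or complex and attached to some $\f k$ as above.

\textbf{Step 4: the solvable part.} We have $\f n_1=\bigoplus\f e\oplus\rad\f n_1$, with $\rad\f n_1\subseteq\f g_{2\C}$ and each $\f e$ orthogonal to $\f g_2$. Hence $\f g_2=\f h_2\oplus V'$, where $\f h_2=\f h\cap\f g_2$ and $V'=V\cap\f g_2$, and $\f h_2$ is the projection of $\f h$ to $\f g_2$. Since $\f g_2$ is solvable, $\f h_2$ is abelian. Write $V'=Z\oplus E$, where $Z$ is fixed by $\f h_2$ and $E=[\f h_2,V']\subseteq\f j$.

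Let $\f j_2$ be the sum of $\f j$ and the centres of $\f l$ and of the special $\f a_0$. The form $B([\cdot,\cdot],\cdot)$ vanishes on $\f j_2$, and $\f g_2=\f h_2+\f j_2$ by \eqref{onto}. Write $z\in Z$ as $A+y$ with $A\in\f h_2$ and $y\in\f j_2$. Then $y$ commutes with $\f h_2$, so $B([y,\f g_2],\f g_2)=0$. Thus $\ad z=\ad A$ on $\f g_2$, and in particular $[Z,Z]=0$. Also $\ad z$ preserves $\f u_+$ and each $\f a_+$, and it kills $\f h$ and each $\f e$. So it preserves $\f n$, and $\iota_zH=-\ad z$ lies in $\f s$.

For a simple ideal $\f u_j$ of $\f u$, put $\f l_j=\f l\cap\f u_j$. Let $\f k_j\subseteq\f l_j$ be the sum of the positive factors that are met, and let $\f c_j$ be the sum of the attached complex ideals. Let $V_j\subseteq V$ have as $(1,0)$-space the sum of $\f u_+\cap\f u_{j\C}$ and the corresponding ideals $\f e$. Let $P\subseteq V$ have $(1,0)$-space $\bigoplus\f a_+$. Then
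\[
V=Z\oplus E\oplus P\oplus\bigoplus V_j .
\]
The spaces $E$, $P$, $V_j$ lie in mutually orthogonal commuting ideals of $\f g$, and $H$ vanishes on $E$ and on $P$. Therefore $H|_{Z^\perp}=\sum H_j$, where $(V_j,H_j)$ is the tangent space and torsion of $X(U_j,L_j,\f k_j)$.

\textbf{Step 5: the stabilizer.} The connected group $S$ acts on $\f g$ by automorphisms preserving $B$ and $\f n$. It therefore preserves each simple ideal, $\f u_+$, $\f l$, each $\f e=\f n\cap(\f k\oplus\f c)_\C$, and each $V_j$. An element of $\f s$ acts on $\f u_j\oplus\f c_j$ as some $\ad(x,y)$. Invariance of $\f u_+$ and of the $\f e$ forces $x\in\f l_j$, with $y$ its $\f k_j$-component. Conversely, such an $\ad(x,y)$ preserves $\f n$ and vanishes on the orthogonal complement of $V_j$ in $V$. So $\f l_j$ is a direct summand of $\f s$, and the other summands act trivially on $V_j$.

The space $Z$ consists of the $\f h$-fixed vectors of $Z\oplus E\oplus P$. It is thus $S$-invariant and contains $\f z$. The equivariant map $\ad:Z\to\f s$ has as image an abelian ideal, which is central because $\f s$ is compact. Hence the map vanishes on $Z\cap\f z^\perp$.

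Let $W$ be the sum of $Z\cap\f z^\perp$, $E$, $P$ and those $V_j$ with $H_j=0$. Then (1) and (2) hold, and the $F_a$ are central in $\f s$. Let the $W_\lambda$ be their joint eigenspaces in $W$. These are $S$-invariant, and $\mathrm U(W_\lambda)$ fixes $H$. This gives (3) and (4).
\end{proof}

\section{Proof of Theorem \ref{B}}

For a Lie algebra $\f d$ of skew endomorphisms, let $\mathcal R(\f d)$ be the space of $R\in\operatorname{Sym}^2\f d$ with $\f S R=0$.

\begin{lemma}\label{curv}
Let $(V,H)$ be the tangent space and torsion of a block $X(U,L,\f k)$. Suppose that $H\ne0$ and $\mathcal R(\f l)\ne0$. Then $\f l$ is not abelian, and there is an $\f l$-invariant orthogonal splitting $V=V'\oplus V''$ into complex subspaces, with $\dim_\C V''=1$, such that
\begin{equation}\label{twistor}
H^{2,1}\in\Lambda^{2,0}(V')^*\otimes\Lambda^{0,1}(V'')^*,\qquad\iota_XH\neq0\ \text{ for }0\ne X\in V .
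\end{equation}
\end{lemma}

\begin{proof}
Choose an ideal $\f d$ of $\f l$ that is minimal subject to $\mathcal R(\f d)\ne0$. Decompose $V=\bigoplus V_\alpha$ orthogonally into real irreducible $\f d$-modules, and let $R\in\mathcal R(\f d)$. Pair symmetry gives $R(V_\alpha,V_\beta)=0$ for $\alpha\neq\beta$. The Bianchi identity then gives $R(V_\alpha,V_\alpha)V_\beta=0$. So $\mathcal R(\f d)=\bigoplus\mathcal R(\f d\cap\f{so}(V_\alpha))$. By minimality, $\f d$ acts irreducibly on one summand $V'$ and trivially on its complement.

As an $\f l$-module, $V=\f u/\f l\oplus\f k\oplus\f k$. Hence $\f d$ commutes with $\f k$ and $V'\subseteq\f u$. If $\f y$ is the centralizer of $\f d$ in $\f u$, then $\f u=\f y\oplus[\f d,\f d]\oplus V'$. The subalgebra generated by $[\f d,\f d]\oplus V'$ is an ideal, hence all of $\f u$. Therefore $\f y$ acts faithfully on $V'$. By Schur's lemma it acts by imaginary complex or quaternionic scalars.

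The algebra $\f y$ contains $\f k$ and the centre of $\f l$. This centre is nonzero because $\f l\ne\f u$. So $\f k=0$, and $\f y\cap\f l$ is the centre of $\f l$ and is spanned by an element $\zeta$ with $\zeta^2=-1$ on $V'$.

If $\f y=\R\zeta$, then $V=V'$ and $\exp(\pi\zeta)=-1$ fixes $H$, so $H=0$. Hence $\f y=\f{sp}(1)$. In particular $V'$ is of quaternionic type, so $\f d$ is not abelian. Let $V''$ be the orthogonal of $\zeta$ in $\f y$. After changing the sign of $\zeta$ if necessary, $\f u_+$ is the sum of the positive eigenspaces of $-i\ad\zeta$. So $\zeta$ acts as $J$ on $V'$ and as $2J$ on $V''$. Invariance of $H$ under $\zeta$ gives the first part of \eqref{twistor}. The second part holds because nonzero elements of $V''$ act invertibly on $V'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Lemma~\ref{twist} gives the ``if'' part and the CYT criterion. Now let $M$ be BTP. Its restricted holonomy lies in $S$, so $S$-invariant tensors extend locally to parallel ones. By Proposition~\ref{alg} and Lemma~\ref{twist}, $M$ is locally a twist of a BTP manifold $N$ with torsion $\sum H_j$. Since $F_a\in\f s$, the $S$-invariant horizontal tensors descend to parallel tensors on $N$. So $N$ is locally a product of K\"ahler manifolds tangent to the $W_\lambda$ and of manifolds $N_j$ with torsion $H_j$.

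By \eqref{tw}, $R_{N_j}$ lies in $\operatorname{Sym}^2\f l_j$ at every point. The curvature of $X_j$ is $\f l_j$-invariant, so it defines a parallel tensor on $N_j$. By \eqref{bianchi}, the difference of these two tensors lies in $\mathcal R(\f l_j)$.

If $\mathcal R(\f l_j)=0$, then $N_j$ and $X_j$ have the same parallel torsion and curvature. They are therefore locally holomorphically isometric \cite[Ch.~VI, \S7]{KN}. Otherwise Lemma~\ref{curv} gives a parallel splitting of $TN_j$ satisfying \eqref{twistor}. Alexandrov \cite{Al} proved that a Hermitian manifold with such a splitting has holonomy in $Sp(k)U(1)$ and is locally a twistor space.
\end{proof}

\section{SKT metrics on compact BTP manifolds}

Let $(M,J,g_0)$ be compact and BTP. The stabilizer of $H$ has finitely many components, so after passing to a finite cover we may assume that the holonomy lies in $S$. Then $S$-invariant tensors define global parallel tensors, which we call \emph{invariant}. In particular $\f z$ is a space of commuting holomorphic Killing fields. Let $\eta:TM\to\f z$ be the orthogonal projection and put $F=d\eta$. For any Hermitian metric we write $\nabla^-=\nabla-T$ for the metric connection with torsion $-T$.

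The next proposition contains Theorem~\ref{C}.

\begin{proposition}\label{skt}
Let $g'$ be an SKT metric on $M$, and let $k$ be the mean value of $g'|_{\f z}$. There is an SKT and BTP metric $g_1$ with the following properties.
\begin{enumerate}
\item Locally $g_1=k(\eta,\eta)+g_N$ is a twist of a product
\[
N=N_0\times\Sigma_1\times\dots\times\Sigma_s\times\textstyle\prod_jU_j/T_j .
\]
Here $N_0$ is K\"ahler, the $\Sigma_i$ are Riemann surfaces, and the $T_j$ are maximal tori. The factors define global horizontal distributions. If $\W$ is that of $N_0$, then $\iota_\W F=0$. The area form $\sigma_i$ of $\Sigma_i$ is exact on $M$.
\item There is a $g_1$-orthogonal splitting $TM=\W\oplus\D_0\oplus\dots\oplus\D_s$, parallel for $\nabla^-_{g_1}$, with $T\Sigma_i\subset\D_i$. The Bismut curvature of $g_1$ is $R_{N_0}+\sum_i\kappa_i\,\sigma_i\otimes\sigma_i$ for some functions $\kappa_i$.
\end{enumerate}
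\end{proposition}

\begin{proof}
We first average, as in \cite{CZ}. A differential form is a $\Lambda V^*$-valued function on the compact bundle of $S$-frames, and its mean value is an invariant form. This operation preserves type and positivity. It is the $L^2$-projection onto the invariant forms. These are stable under $*$ and, by \eqref{d}, under $d$. So averaging commutes with $d$, and the average of $g'$ is an invariant SKT metric.

By Proposition~\ref{alg}(3) the average has the form $k(\eta,\eta)+\sum_\alpha h_\alpha$, where $\alpha$ runs over the summands $W_\lambda$ and $V_j$, and $h_\alpha$ is a metric on the corresponding local factor. Write $F=\sum F^\alpha$ in the same way. By the first formula of \eqref{tw}, the SKT condition reads $\sum dH_{h_\alpha}+k(F\wedge F)=0$. Its mixed components say that the images $\f z_\alpha\subseteq\f z$ of the $F^\alpha$ are mutually $k$-orthogonal. Its other components are
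\begin{equation}\label{pure}
dH_{h_\alpha}+k(F^\alpha\wedge F^\alpha)=0 .
\end{equation}

On $W_\lambda$, the metric $h_\alpha$ is a constant multiple of the K\"ahler metric, and $F^\alpha$ is $\lambda$ times the K\"ahler form. So $\lambda=0$ or $\dim_\C W_\lambda=1$. The nonzero weights $\lambda_1,\dots,\lambda_s$ give the surfaces $\Sigma_i$. By orthogonality $d\,k(\lambda_i,\eta)=k(\lambda_i,\lambda_i)\sigma_i$, so $\sigma_i$ is exact.

On $V_j$, formula \eqref{d} shows that \eqref{pure} also holds for the corresponding invariant forms on the block $X_j$. The components of $F^j$ come from the centre of $\f l_j$, so they vanish on the fibre $K_j^\C$ of $X_j\to U_j/L_j$. Thus $h_j$ restricts to a left-invariant SKT metric on the complex group $K_j^\C$. For a unitary left-invariant coframe $\varphi^p$ this means $\sum d\varphi^p\wedge d\bar\varphi^p=0$. The $d\varphi^p$ have type $(2,0)$, so they all vanish. Hence $\f k_j=0$ and $X_j=U_j/L_j$.

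In a $k$-orthonormal basis of $\f z$ we have $F^j_a(X,Y)=b(\zeta_a,[X,Y])$, with $\zeta_a$ central in $\f l_j$. So $k(F^j\wedge F^j)$ is the Chern--Weil form, for the bundle $U_j\to U_j/L_j$, of the quadratic form $q=\sum b(\zeta_a,\cdot)^2$ on $\f l_j$. It is exact by \eqref{pure}. By Borel \cite{Bo}, the kernel of the Chern--Weil map is generated by the $U_j$-invariant polynomials of positive degree. Hence $q=c_j\,b|_{\f l_j}$ with $c_j\ge0$ (compare \cite{FGV}). There are two cases.

If $c_j=0$, then $F^j=0$. We give $V_j$ the inner product of an invariant K\"ahler metric of $U_j/L_j$. By \eqref{d} this makes $N_j$ K\"ahler. Let $\W$ be the sum of these $V_j$ and $W_0$.

If $c_j>0$, then $\f l_j$ is abelian, because $q$ vanishes on $[\f l_j,\f l_j]$. By Lemma~\ref{curv} and the proof of Theorem~\ref{B}, $N_j$ is locally $U_j/T_j$. We rescale its metric from $b$ to $c_jb$. Its Bismut curvature becomes
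\[
-c_j\,b([X,Y]_{\f l_j},[Z,W]_{\f l_j})=-\textstyle\sum_aF_a^j(X,Y)F^j_a(Z,W).
\]

Define $g_1$ by these metrics, by $g_0$ on the $W_\lambda$, and by $k$ on $\f z$. It is locally a twist, hence BTP. Formula \eqref{tw} and the orthogonality of the $\f z_\alpha$ give the stated curvature. This tensor satisfies $\f SR=0$, so $g_1$ is SKT by \eqref{bianchi}.

Finally put $\D_i=W_{\lambda_i}\oplus\R\lambda_i$ for $i\ge1$, and let $\D_0$ be the orthogonal complement of $\W\oplus\bigoplus_{i\ge1}\D_i$. These subbundles are Bismut parallel. By \eqref{tw}, the torsion of $g_1$ is a sum of $3$-forms on the $\D_i$. So they are also $\nabla^-$-parallel.
\end{proof}

\section{Proof of Theorem \ref{A}}

In this section $M$ is compact of complex dimension $n$, and $g$ is SKT and CYT with fundamental form $\omega$.

\subsection{A Hermitian--Einstein bundle}
We use a construction of Bismut \cite{Bi} and of Garcia-Fernandez, Jordan and Streets \cite{GJS}. For a $\db$-closed $(2,1)$-form $\tau$, let $Q_\tau$ be $T^{1,0}\oplus\Lambda^{1,0}$ with the holomorphic structure
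\[
\db^{\,\tau}_{\bar Y}(X+\alpha)=\db_{\bar Y}X+\db_{\bar Y}\alpha+\tau(X,\cdot,\bar Y).
\]
For any SKT metric, the map $X+\bar X'\mapsto X+g(\bar X',\cdot)$ identifies $(TM\otimes\C,(\nabla^-)^{0,1})$ with $Q_\tau$, where $\tau=-H^{2,1}$ is a universal multiple of $\partial\omega$. Moreover
\begin{equation}\label{swap}
R^-(X,Y,Z,W)=R(Z,W,X,Y).
\end{equation}
Since our $g$ is also CYT, $\nabla^-$ is a Chern connection on $Q=Q_\tau$ with $\Lambda_gR^-=0$.

Let $\Omega=e^u\omega^{n-1}$ satisfy $\partial\db\Omega=0$ (Gauduchon), and put $\deg E=\int c_1(E,h)\wedge\Omega$. We recall two standard facts about a holomorphic Hermitian bundle $(E,h)$ whose curvature satisfies $\Lambda_gR_h=0$ \cite{LT}.
\begin{itemize}
\item[(E1)] Holomorphic sections are parallel. Applied to $\operatorname{Hom}$ bundles, this shows that holomorphic direct summands are parallel, and that $h$ is flat if $E$ admits some flat Hermitian metric.
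\item[(E2)] Holomorphic subbundles have degree at most $0$, and those of degree $0$ are parallel.
\end{itemize}

\begin{lemma}\label{kah}
Let $\D$ be a regular holomorphic foliation whose conormal bundle has degree $0$, and let $\K=\D^{\perp_g}$. Then $\iota_\K H=0$, and $\K$ and $J|_\K$ are parallel for $\nabla^-$ and for the Levi-Civita connection.
\end{lemma}

\begin{proof}
The conormal bundle is the holomorphic subbundle $\K^{0,1}$ of $Q$. By (E2) it is $\nabla^-$-parallel, and hence so are $\K$, $J|_\K$ and $\D$. Integrability of $\D$ now gives $H(\D,\D,\K)=0$.

Let $Y$ be a section of $\K^{1,0}$. Both $\nabla Y$ and $\nabla^-Y$ take values in $T^{1,0}$, so $H(\cdot,\K^{1,0},T^{1,0})=0$. Thus $\iota_YH$ has type $(0,2)$. The conjugate identity shows that $\iota_YH$ also annihilates $\K^{0,1}$. So it is a form on $\D$, and therefore zero. Hence $\nabla^-$ agrees with the Levi-Civita connection on sections of $\K$.
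\end{proof}

\begin{lemma}\label{ns}
Let $\mathcal F$ be a taut holomorphic foliation of codimension one on $M$, with a transverse K\"ahler form $\sigma$. Let $E$ be a holomorphic bundle with a Hermitian metric whose curvature is annihilated by contraction with $T\mathcal F$. Then every Hermitian metric $h$ on $E$ with $\Lambda_gR_h=0$ is flat.
\end{lemma}

\begin{proof}
The Chern connection of the first metric makes $E$ a transverse holomorphic bundle with a transverse Hermitian metric. Its transverse holomorphic subbundles and quotients are of the same kind. We use the transverse Narasimhan--Seshadri theorem of Baraglia and Hekmati \cite{BH}: such a bundle admits a flat Hermitian metric if it has transverse degree $0$ and all its proper nonzero transverse holomorphic subbundles have negative transverse degree.

By basic Hodge theory \cite{EK}, the basic first Chern form of such a bundle $E'$ equals $\mu\sigma+i\partial\db v$, where the constant $\mu$ has the sign of the transverse degree. So $\deg E'=\mu\int\sigma\wedge\Omega$ has the same sign.

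We have $\deg E=0$. Choose a nonzero transverse holomorphic subbundle $E'$ of degree $0$ and minimal rank. By (E2) and the quoted theorem, $E'$ admits a flat metric. By (E2) it is $h$-parallel, and by (E1) $h|_{E'}$ is flat. Its $h$-orthogonal complement is parallel and isomorphic to $E/E'$. We conclude by induction on the rank.
\end{proof}

\subsection{The proof}
Passing to a finite cover changes neither the hypothesis nor the conclusion. So we may use the setting of Section 5 for $g_0$. Let $\mathbb T$ be the closure, in the isometry group of $g_0$, of the flows of $\f z$. It is a torus of biholomorphisms. Let $\omega'$ be the $\mathbb T$-average of $\omega$, which is again SKT. Apply Proposition~\ref{skt} to $\omega'$ to get $g_1$, with fundamental form $\omega_1$. The distribution $\D=\bigoplus\D_i$ is a holomorphic foliation, locally the kernel of the projection to $N_0$.

Below, ``basic'' refers to the foliation by $\f z$-orbits. Its leaves are totally geodesic, so it is taut. It has a transverse K\"ahler product metric: keep the metrics of $N_0$ and the $\Sigma_i$, and use the invariant K\"ahler--Einstein metrics on the $U_j/T_j$. Hence basic forms satisfy the Hodge decomposition and the $\partial\db$-lemma \cite{EK}. The basic Laplacian preserves the degree of a form along each factor.

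\textbf{Step 1: the K\"ahler factor.} The transverse Ricci form represents $2\pi c_1(M)$, which vanishes because $g$ is CYT. So it equals $d\beta$ for a $\mathbb T$-invariant $\beta$. The functions $\beta(\xi)$, $\xi\in\f z$, are constant because $d\beta$ is basic. Hence the transverse Ricci form is basic-cohomologous to a constant combination of the components of $F$. These have no $\W$-component. So the harmonic part of the Ricci form of $N_0$ is zero, and that form is $\partial\db$-exact.

The conormal bundle of $\D$ therefore has degree $0$. By Lemma~\ref{kah} and de Rham's theorem, the universal cover of $(M,J,g)$ is a Hermitian product $M_1\times M_2$, with $M_1$ K\"ahler and $TM_2=\D$. Since $\rho=0$, $M_1$ is Ricci-flat. A complete simply connected Bismut flat manifold is a Samelson space \cite{WYZ}. By \eqref{swap}, it remains to prove that $\nabla_g^-$ is flat on $\D$.

\textbf{Step 2: basic holomorphic $1$-forms vanish on $\D$.} The components of such a form along the factors are harmonic, hence holomorphic. Those along the $U_j/T_j$ vanish by Bochner's formula.

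The component along $\Sigma_i$ is a holomorphic section of $\Lambda^{1,0}\subset Q$, so it is parallel by (E1). If it is nonzero, it trivializes the conormal bundle of the foliation $\mathcal F_i=\ker\sigma_i$. By Lemma~\ref{kah}, the area form $\nu$ of $\mathcal F_i^{\perp_g}$ is then Levi-Civita parallel for $g$, and hence coclosed. But $\langle\nu,\sigma_i\rangle_g>0$ everywhere and $\sigma_i$ is exact. This is a contradiction.

\textbf{Step 3: the class of $\partial\omega$.} We show that
\begin{equation}\label{class}
\partial\omega-\partial\omega_1=\db\beta+\tau',\qquad\beta\in\Omega^{2,0}(M),\qquad\tau'(\D^{1,0},\D^{1,0},\cdot)=0 .
\end{equation}
For $\xi\in\f z$, the Lie derivative along $\xi^{0,1}$ is $\db\iota_{\xi^{0,1}}+\iota_{\xi^{0,1}}\db$. Hence $\mathcal L_{J\xi}=i\mathcal L_\xi$ on the finite-dimensional space $H^{2,1}_{\db}(M)$. Both $\mathcal L_\xi$ and $\mathcal L_{J\xi}$ come from the compact group $\mathbb T$, so they are diagonalizable with imaginary eigenvalues. They must therefore vanish. Thus $\mathbb T$ acts trivially, and $\partial\omega-\partial\omega'$ is $\db$-exact.

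Let $\theta^a$ be the $(1,0)$-components of $\eta$ in a complex basis of $\f z$. The forms $\Phi^a=d\theta^a$ are basic of type $(1,1)$. Write, summing over repeated indices,
\[
\omega'=i\,k_{a\bar b}\,\theta^a\wedge\bar\theta^b+\theta^a\wedge\gamma_a+\bar\theta^a\wedge\bar\gamma_a+\chi,
\]
with basic functions $k_{a\bar b}$, basic $(0,1)$-forms $\gamma_a$ and a basic form $\chi$.

In $\partial\db\omega'=0$, the coefficient of $\theta^a\wedge\bar\theta^b$ gives $\partial\db k_{a\bar b}=0$. So the $k_{a\bar b}$ are constant, and the first term differs from $\omega_1$ by a basic form. The coefficient of $\theta^a$ then gives $\partial\db\gamma_a=0$. By the $\partial\db$-lemma, the $(0,2)$-form $\db\gamma_a$ vanishes. Hence $\gamma_a=\bar\varphi_a+\db v_a$, where $\varphi_a$ is a closed basic holomorphic $1$-form and $v_a$ is a basic function.

Since $\theta^a\wedge\db v_a=v_a\Phi^a-\db(v_a\theta^a)$, we obtain, modulo $\db$-exact forms,
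\[
\partial(\omega'-\omega_1)\equiv\partial\big(\theta^a\wedge\bar\varphi_a+\bar\theta^a\wedge\varphi_a+\chi'\big)=\bar\Phi^a\wedge\varphi_a+\partial\chi'
\]
with $\chi'$ basic. The form $\partial\chi'$ is $\db$-closed because the other terms are. So it is $\db$-exact by the $\partial\db$-lemma. By Step 2, \eqref{class} holds with $\tau'=\bar\Phi^a\wedge\varphi_a$.

\textbf{Step 4: flatness.} Consider the subquotient
\[
Q^\D_\tau=(\D^{1,0}\oplus\Lambda^{1,0})/\operatorname{Ann}(\D)
\]
of $Q_\tau$. Its holomorphic structure depends only on $\tau(\D^{1,0},\D^{1,0},\cdot)$. Adding $\db\beta$ to $\tau$ changes it by an isomorphism of the form $X+\alpha\mapsto X+\alpha\pm\iota_X\beta$. For both $g$ and $g_1$ the bundle $\D$ is $\nabla^-$-parallel, and $Q^\D_\tau$ is $\D\otimes\C$ with the holomorphic structure $(\nabla^-)^{0,1}$. So \eqref{class} gives a holomorphic isomorphism
\[
\big(\D\otimes\C,(\nabla^-_g)^{0,1}\big)\cong E_0\oplus\dots\oplus E_s,\qquad E_i=\big(\D_i\otimes\C,(\nabla^-_{g_1})^{0,1}\big).
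\]
By (E1), each $E_i$ corresponds to a $\nabla^-_g$-parallel subbundle. It thus inherits a metric $h_i$ with $\Lambda_gR_{h_i}=0$.

We compare $h_i$ with the metric induced by $g_1$, whose curvature is given by Proposition~\ref{skt}(2) and \eqref{swap}. On $E_0$ that metric is flat, so $h_0$ is flat by (E1). On $E_i$, $i\ge1$, its curvature is $\kappa_i\,\sigma_i\otimes\sigma_i$, which is annihilated by $T\mathcal F_i$. The foliation $\mathcal F_i$ is Bismut parallel for $g_1$, hence totally geodesic and taut. So $h_i$ is flat by Lemma~\ref{ns}.

Therefore $\nabla^-_g$ is flat on $\D$, and Theorem~\ref{A} is proved. \qed

\section{SKT and CYT must hold for the same metric}\label{sharp}

Let $M$ be the product of the standard Hopf surface and a primary Kodaira surface. It is a principal torus bundle over the product of the unit sphere and a flat $2$-torus, with area forms $\sigma_1$ and $\sigma_2$. It has a connection with $d\eta=\sigma_1\lambda_1+\sigma_2\lambda_2$, where $\lambda_1,\lambda_2$ is a complex basis of the Lie algebra $\C^2$ of the fibre. By Lemma~\ref{twist}, every Hermitian inner product $k$ on $\C^2$ gives a BTP metric with
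\[
dH=2k(\lambda_1,\lambda_2)\,\sigma_1\wedge\sigma_2,\qquad\rho=\sigma_1-\textstyle\sum_ik(\lambda_1+\lambda_2,\lambda_i)\,\sigma_i .
\]
The Gram matrix $\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ gives a metric that is SKT and BTP. The Gram matrix $\left(\begin{smallmatrix}2&-1\\-1&1\end{smallmatrix}\right)$ gives one that is CYT and BTP.

However, no metric on $M$ satisfies the conclusion of Theorem~\ref{A}. Such a metric would have nonnegative Ricci curvature, so $\pi_1(M)$ would be virtually abelian by the Cheeger--Gromoll theorem. But $\pi_1(M)$ contains a Heisenberg lattice.

\end{document}
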